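\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,dsfont}
\usepackage[noadjust]{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathds{1}}
\newcommand{\F}{F^1_{p,q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}

\title[Composition operators at smoothness one]{Composition operators on Triebel-Lizorkin spaces of smoothness one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the functions $f:\R\to\R$ for which $g\mapsto f\circ g$ maps $\F(\R^n)$ into itself, where $1\le p<\infty$ and either $1\le q\le 2$ or $q=p$. For $q\le2$, the criterion consists of Lipschitz continuity and a Carleson condition with exponent $q$ on the distance of $f$ to affine functions. For the Besov spaces $B^1_{p,p}$ with $p>2$, the Carleson condition is replaced by a linear inequality for dyadic martingales. This extends the theorem of Marcus and Mizel from $W^1_p$ to all these spaces. As an application, we determine the sharp logarithmic modulus of smoothness for composition on bounded functions in $B^1_{p,p}$, $2<p<\infty$.
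\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a space of real-valued functions on $\R^n$. A Borel function $f:\R\to\R$ is said to \emph{act} on $E$ if $f\circ g\in E$ for all $g\in E$. The \emph{composition problem} asks for a description of these functions when $E$ is a Besov space $B^s_{p,q}(\R^n)$, a Triebel-Lizorkin space $F^s_{p,q}(\R^n)$, or the intersection of such a space with $L^\infty$. Estimates for $f\circ g$ are a basic tool for nonlinear differential equations. We refer to \cite[Chapter 5]{RS} and to the surveys \cite{BS,Bo22} for background and open questions.

For $0<s<1$, the acting functions are the (locally) Lipschitz functions that vanish at zero; see \cite{Bo93}. Sobolev spaces of integer order $s\geq 2$ were treated in \cite{Bo91}, and fractional spaces on the line with $s>1+1/p$ in \cite{BMS06,BMS10,Mo1}. At $s=1$ the norms are no longer described by first differences, but $f$ still need not be continuously differentiable. The classical result at this smoothness concerns $W^1_p=F^1_{p,2}$.

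\begin{theorem}[\cite{MM}]\label{thm:MM}
Let $1<p<\infty$. A function $f$ acts on $F^1_{p,2}(\R^n)$ if and only if $f(0)=0$ and $f$ is locally Lipschitz (if $p>n$), respectively Lipschitz (if $p\le n$).
\end{theorem}

The Hardy-Sobolev case $p=1$, $q=2$ was studied in \cite{Jan}. For the Zygmund class $B^1_{\infty,\infty}$, it was shown in \cite{BL} that a locally Lipschitz function acts precisely when its second differences are locally uniformly $O(h/\log(1/h))$. For $p<\infty$ and $q\neq2$, we know of no earlier characterization for any space $\F$. It is necessary that $f$ be locally Lipschitz and belong locally to $\F(\R)$. Sufficient conditions, such as the $p$-variation type conditions on $f'$ in \cite{BK,Mo2}, are considerably stronger.

This paper solves the problem for $1\le q\le2$, which is the range in which $\F\subseteq W^1_p$, and for all diagonal spaces $F^1_{p,p}=B^1_{p,p}$ with $1\le p<\infty$. For a bounded interval $I$, let
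\[
 \beta(f,I):=\frac1{|I|}\inf_{\ell\text{ affine}}\fint_I|f-\ell|\,dt .
\]
Let $I_0$ be a dyadic interval. In the sums below, $I$ runs through the dyadic subintervals of $I_0$. For $1\le q\le2$, define
\begin{equation}\label{eq:K1}
 K_q(f,I_0):=\frac1{|I_0|}\sum_{I\subseteq I_0}|I|\,\beta(f,3I)^q .
\end{equation}
For $q>2$, define $K_q(f,I_0)$ as the least $K\in[0,\infty]$ such that
\begin{equation}\label{eq:K2}
 \sum_{I\subseteq I_0}|I|\,\beta(f,3I)^q\,|u_I|^q
 \le K\Big(|I_0|\,|u_{I_0}|^q+\sum_{I\subseteq I_0}|I|\,|u_{I_+}-u_I|^q\Big)
\end{equation}
for all real $u\in L^1(I_0)$. Here $u_I$ is the mean of $u$ over $I$, and $I_+$ is the right half of $I$. We consider three conditions:
\begin{enumerate}
\item[(A)] $f$ is locally Lipschitz, and $\sup_{I_0\subseteq[-R,R]}K_q(f,I_0)<\infty$ for every $R>0$;
\item[(B)] $f$ is Lipschitz, and $\sup_{|I_0|\le1}K_q(f,I_0)<\infty$;
\item[(C)] $f$ is Lipschitz, and $\sup_{I_0}K_q(f,I_0)<\infty$.
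\end{enumerate}
Our first result shows that they are sufficient.

\begin{theorem}\label{thm:suff}
Let $1\le p,q<\infty$ with $q\le2$ or $q=p$, and let $f(0)=0$.
\begin{enumerate}
\item[(i)] If \textup{(A)} holds, then $f$ acts on $\F(\R^n)\cap L^\infty(\R^n)$.
\item[(ii)] If \textup{(B)} holds and $p=n\ge2$, then $f$ acts on $\F(\R^n)$.
\item[(iii)] If \textup{(C)} holds, then $f$ acts on $\F(\R^n)$.
\end{enumerate}
\end{theorem}

Every Lipschitz function satisfies (C) for $q=2$, by the square function estimate of \cite{Do}. This explains why $K_q$ does not appear in Theorem \ref{thm:MM}. Our second result shows that none of the three conditions can be weakened.

\begin{theorem}\label{thm:nec}
Let $1\le p,q<\infty$ with $q\le2$ or $q=p$.
\begin{enumerate}
\item[(i)] If $f$ acts on $\F(\R^n)\cap L^\infty(\R^n)$, then $f(0)=0$ and \textup{(A)} holds.
\item[(ii)] If $f$ acts on $\F(\R^n)$ and $p=n\ge2$, then $f(0)=0$ and \textup{(B)} holds.
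\item[(iii)] If $f$ acts on $\F(\R^n)$ and $p<n$, then $f(0)=0$ and \textup{(C)} holds.
\end{enumerate}
\end{theorem}

Since $\F(\R^n)\subseteq L^\infty$ when $p>n$ or $n=1$, the two theorems together cover every dimension. The case $q>2$ with $q\ne p$, and the Besov spaces $B^1_{p,q}$ with $q\neq p$, are not settled here.

We add some comments on the criteria. For $q\le2$, the class of functions acting on $\F\cap L^\infty$ depends on neither $p$ nor $n$. For $q>2$, the criterion \eqref{eq:K2} is a linear inequality rather than a closed formula. It is a dyadic counterpart of the Carleson measure inequality for the Dirichlet type spaces of \cite{Wu,GP}, where the exponent $2$ is also a threshold. In Section \ref{sec:app} we give explicit upper and lower bounds for its constant. They show that for $2<p<\infty$ the modulus $h/\log(1/h)$ from \cite{BL} has to be replaced by $h/\sqrt{\log(1/h)}$.

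Our method has parallels in the classification of discrete Triebel-Lizorkin spaces by van Velthoven and Voigtlaender \cite{vVV}. To compare the spaces of two matrices $A$ and $B$, they partition the scales into finitely many classes on which the relative dilation $B^jA^{-j}$ is constant, and change variables on each class. For the converse, they use test sequences whose pieces are spatially disjoint, so that the norm reduces to an $\ell^p$-sum. In our problem, the analogue of the relative dilation is the mean slope of $g$ on a dyadic interval. It takes infinitely many values, so our partition is a stopping time decomposition of the kind used in \cite{DS}, and the classes have to be summed. For $q\le2$ this is possible because the slopes form a martingale. For $q>2$ the classes cannot be estimated separately. We then transfer the slopes to the range of $g$ and realize a suitable power of them as the modulus of a complex martingale. The necessity proof places many disjoint copies of a test function on plateaus, a device that in this subject goes back to Igari and Bourdaud; see \cite{Bo22}. For $q>2$, the test function is built from the martingale in \eqref{eq:K2}.

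Section \ref{sec:prelim} collects facts on the spaces $\F$. Theorems \ref{thm:suff} and \ref{thm:nec} are proved in Sections \ref{sec:suff} and \ref{sec:nec}, and Section \ref{sec:app} contains the application. Two technical lemmas are proved in the appendix.

\subsection*{Notation}
The left and right halves of an interval $I$ are $I_-$ and $I_+$, and $h_I:=\one_{I_+}-\one_{I_-}$. The concentric interval of triple length is $3I$. We write $q'$ for the conjugate exponent of $q$, and $X\lesssim Y$ if $X\le CY$ with a constant $C$ independent of the functions and intervals being varied. The notation $X\asymp Y$ means $X\lesssim Y\lesssim X$.

\section{Triebel-Lizorkin spaces of smoothness one}\label{sec:prelim}

Throughout, $1\le p,q<\infty$. For $1\le r\le\infty$, let $\beta_r(u,I)$ be defined like $\beta(u,I)$, with the $L^r$-mean in place of the $L^1$-mean. Then
\begin{equation}\label{eq:mono}
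 \beta_r(u,I)\le(|I'|/|I|)^2\,\beta_r(u,I')\quad\text{for }I\subseteq I',
\end{equation}
and $\beta_r(u,I)\le L$ if $u$ is $L$-Lipschitz. For $\theta\in[0,1]$, let $\D_\theta$ consist of the intervals $I+\theta$ with $I$ dyadic and $|I|\le1$. For a sequence $(b_J)_{J\in\D_\theta}$, we use the discrete Triebel-Lizorkin norm
\[
 \|b\|_{p,q}:=\Big\|\Big(\sum_{J\in\D_\theta}|b_J|^q\one_J\Big)^{1/q}\Big\|_{L^p(\R)} .
\]
We set $\N_\theta(u):=\|(\beta(u,3J))_{J\in\D_\theta}\|_{p,q}$ and $\N:=\N_0$.

The following facts are known. For (i), see \cite[Theorem 3.5.1]{Tr92} and \cite[Chapter 2]{RS}. For (ii), see \cite[Theorem 4.4]{Tr01}, which extends to all $u\in L^p$ by mollification. Part (iii) is \cite[Proposition 2.7]{FJ}; compare \cite[Lemma 2.1]{vVV}. For (iv), see \cite{Bo93} and \cite[Section 5.3.1]{RS}.

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item[(i)] Functions in $\F(\R)$ are bounded and continuous. For $1\le r\le\max\{p,q\}$,
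\[
 \|u\|_{\F(\R)}\asymp\|u\|_{L^p}+\Big\|\Big(\sum_{m\ge0}\beta_r\big(u,[\,\cdot-2^{1-m},\,\cdot+2^{1-m}]\big)^q\Big)^{1/q}\Big\|_{L^p}.
\]
For $r=1$, finiteness of the right-hand side implies $u\in\F(\R)$.
\item[(ii)] For $u\in L^p(\R^n)$, the quantity $\|u\|^p_{\F(\R^n)}\in[0,\infty]$ is comparable to the sum over $1\le i\le n$ of the integrals, over all lines $\Gamma$ parallel to the $i$-th axis, of $\|u|_\Gamma\|^p_{\F(\R)}$.
\item[(iii)] If $E_J\subseteq J$ are Borel sets with $|E_J|\ge|J|/2$, then $\|b\|_{p,q}\lesssim\|(\sum_J|b_J|^q\one_{E_J})^{1/q}\|_{L^p}$.
\item[(iv)] If $f$ acts on $\F(\R^n)\cap L^\infty$, then $f(0)=0$ and $f$ is locally Lipschitz. If $f$ acts on $\F(\R^n)$ and $p\le n$, $n\ge2$, then $f(0)=0$ and $f$ is Lipschitz.
\end{enumerate}
\end{lemma}

By (i) and \eqref{eq:mono}, we have, uniformly in $\theta$,
\begin{equation}\label{eq:norm}
 \|u\|_{\F(\R)}\asymp\|u\|_{L^p}+\N_\theta(u).
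\end{equation}

Let $g:\R\to\R$ be continuous and let $J$ be a bounded interval. Denote by $P_J$ the affine function that agrees with $g$ at the endpoints of $J$, and by $c_J$ its slope. We call $I_J:=P_J(J)$ the \emph{window} of $J$. Thus $|I_J|=|c_J|\,|J|$. Define
\[
 d_J:=c_{J_+}-c_J=c_J-c_{J_-},\qquad
 \xi_J:=\frac1{|J|}\fint_{3J}|g-P_J|\,dx,\qquad
 b_J:=|c_J|\,\beta(f,3I_J),
\]
with $b_J:=0$ if $c_J=0$. An affine change of variable gives $b_J=\beta(f\circ P_J,3J)$. Hence, if $f$ is $L$-Lipschitz,
\begin{equation}\label{eq:chain}
 |\beta(f\circ g,3J)-b_J|\le L\,\xi_J .
\end{equation}
The quantities $d_J$ and $\xi_J$ involve point values of $g$. They are controlled after averaging over the grid.

\begin{lemma}\label{lem:grid}
For $g\in\F(\R)$,
\[
 \int_0^1\Big(\sum_{Q\in\D_\theta,\,|Q|=1}|c_Q|^p+\|(d_J)_{J\in\D_\theta}\|_{p,q}^p+\|(\xi_J)_{J\in\D_\theta}\|_{p,q}^p\Big)\,d\theta\lesssim\|g\|_{\F(\R)}^p .
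\]
\end{lemma}

A \emph{tree} with \emph{top} $Q$ is a finite family of intervals of one dyadic grid that contains $Q$, consists of subintervals of $Q$, and contains the parent of each of its members other than $Q$. We also need uneven subdivisions. A \emph{regular tree} with top $T_0$ is a finite family of intervals $T$, each split into two parts of length at least $|T|/4$, such that every member other than $T_0$ is one of the two parts of another member.

For an interval $T$, let $T^*$ be the dyadic interval that contains the midpoint of $T$ and satisfies $2|T|\le|T^*|<4|T|$. Then $3T\subseteq3T^*$. In a regular tree, lengths decrease by a factor of at least $3/4$ in each generation. Therefore:
\begin{equation}\label{eq:star}
\parbox{0.85\textwidth}{On a regular tree with top $T_0$, the map $T\mapsto T^*$ has bounded multiplicity. Each $T^*$ lies in one of the at most two dyadic intervals of length $|T_0^*|$ that meet $T_0$.}
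\end{equation}
Let $\Lambda_T$ be the continuous function that vanishes outside $T$, equals $|T|$ at the splitting point, and is affine on both parts of $T$. Finally, for real or complex $U$, set
\[
 [U]_q^q:=\sum_{I\text{ dyadic}}|I|\,\beta_\infty(U,3I)^q .
\]

\begin{lemma}\label{lem:tents}
Let $1<q<\infty$. For every regular tree $\T$ and all $\kappa_T\in\CC$,
\[
 \Big[\sum_{T\in\T}\kappa_T\Lambda_T\Big]_q^q\lesssim\sum_{T\in\T}|T|\,|\kappa_T|^q .
\]
\end{lemma}

\section{Sufficient condition}\label{sec:suff}

In this section we prove Theorem \ref{thm:suff}. For the two propositions below, fix a continuous $g:\R\to\R$, a grid $\D_\theta$ and $\lambda\in(0,\infty]$. Assume that $f$ is $L$-Lipschitz and that
\begin{equation}\label{eq:hyp}
 K_q(f,I_0)\le K\quad\text{for all dyadic $I_0$ with $I_0\cap g(\R)\ne\varnothing$ and $|I_0|\le4\lambda$.}
\end{equation}
Let $e_J:=|c_J|$ if $|I_J|>\lambda$ and $e_J:=0$ otherwise, and put $\alpha_J:=|d_J|+e_J$. Implicit constants may depend on $p,q,K,L$.

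\begin{proposition}\label{prop:tree}
For every tree $\T\subseteq\D_\theta$ with top $Q$,
\[
 \sum_{J\in\T}|J|\,b_J^q\lesssim|Q|\,|c_Q|^q+\sum_{J\in\T}|J|\,\alpha_J^q .
\]
\end{proposition}

\begin{proof}
Call $J$ \emph{good} if $0<|I_J|\le\lambda$ and $|d_J|\le|c_J|/2$. If $J$ is not good, then $|c_J|\le2\alpha_J$. Hence $b_J\le2L\alpha_J$ and $|c_{J_\pm}|\le3\alpha_J$. The good members of $\T$ split into disjoint trees, each of whose tops is $Q$ or a child of a member that is not good. We may therefore assume that all members of $\T$ are good.

Put $\delta_J:=d_J/c_J\in[-\frac12,\frac12]$, so that $c_{J_\pm}=(1\pm\delta_J)c_J$. These slopes have the same sign as $c_J$. Thus $I_J$ is split into $I_{J_+}$ and $I_{J_-}$, of lengths $\frac12(1\pm\delta_J)|I_J|$, and the windows form a regular tree. Note also that
\begin{equation}\label{eq:cov}
 |J|\,b_J^q=|I_J|\,|c_J|^{q-1}\beta(f,3I_J)^q .
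\end{equation}

\medskip\noindent\textbf{Case 1.} Let $q\le2$. Let $S$ be the largest tree in $\T$ with top $Q$ on which $|c_J-c_Q|\le|c_Q|/2$. Repeat the construction with each maximal member of $\T\setminus S$ as the top, and continue. This partitions $\T$ into trees $S$ with tops $Q_S$, and $|c_J|\asymp|c_{Q_S}|$ for $J\in S$. By \eqref{eq:cov}, \eqref{eq:mono}, \eqref{eq:star} and \eqref{eq:hyp},
\begin{equation}\label{eq:class}
 \sum_{J\in S}|J|\,b_J^q\lesssim|c_{Q_S}|^{q-1}\sum_{J\in S}|I_J^*|\,\beta(f,3I_J^*)^q
 \lesssim|c_{Q_S}|^{q-1}|I_{Q_S}|=|Q_S|\,|c_{Q_S}|^q .
\end{equation}

It remains to sum over the tops. The tops $Q'$ created directly below $S$ are pairwise disjoint and satisfy $|c_{Q'}-c_{Q_S}|>|c_{Q_S}|/2$. Hence $|c_{Q'}|\le3|c_{Q'}-c_{Q_S}|$. On $Q'$, the function $\sum_{J\in S}d_Jh_J$ equals $c_{Q'}-c_{Q_S}$. Since $q\le2$, we have $|x+y|^q+|x-y|^q\le2|x|^q+2|y|^q$ for real $x,y$. Applying this one generation at a time gives
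\[
 \sum_{Q'}|Q'|\,|c_{Q'}|^q\le3^q\Big\|\sum_{J\in S}d_Jh_J\Big\|_{L^q}^q\le3^q\sum_{J\in S}|J|\,|d_J|^q .
\]
Summing over $S$ and using \eqref{eq:class} proves the claim.

\medskip\noindent\textbf{Case 2.} Let $q>2$. We first show that for $|\delta|\le\frac12$ there are $\zeta_\pm(\delta)\in\CC$ with
\begin{equation}\label{eq:zeta}
 |\zeta_\pm|=(1\pm\delta)^{1/q'},\qquad
 \tfrac{1+\delta}2\,\zeta_++\tfrac{1-\delta}2\,\zeta_-=1,\qquad
 |\zeta_\pm-1|\lesssim|\delta| .
\end{equation}
The numbers $A_\pm:=\frac12(1\pm\delta)^{1+1/q'}$ satisfy $A_\pm\ge\frac18$, $|A_+-A_-|\le1$ and $1\le A_++A_-\le1+C\delta^2$. Hence there is a possibly degenerate triangle with base $1$ and sides $A_\pm$. Its base angles $\phi_\pm$ satisfy $A_+e^{i\phi_+}+A_-e^{-i\phi_-}=1$. Taking real parts gives $\sum_\pm A_\pm(1-\cos\phi_\pm)\le C\delta^2$, so $\phi_\pm\lesssim|\delta|$. Thus $\zeta_\pm:=(1\pm\delta)^{1/q'}e^{\pm i\phi_\pm}$ satisfy \eqref{eq:zeta}.

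Define $z_Q:=|c_Q|^{1/q'}$ and $z_{J_\pm}:=\zeta_\pm(\delta_J)z_J$ for $J\in\T$. By \eqref{eq:zeta},
\[
 |z_J|^q=|c_J|^{q-1},\qquad |I_J|\,z_J=|I_{J_+}|\,z_{J_+}+|I_{J_-}|\,z_{J_-},\qquad |z_{J_\pm}-z_J|\lesssim|\delta_Jz_J| .
\]
Consequently there are $\kappa_J\in\CC$ with $|\kappa_J|\lesssim|\delta_Jz_J|$ such that the function
\[
 U(t):=z_Q\,t+\sum_{J\in\T}\kappa_J\Lambda_{I_J}(t)
\]
has mean slope $z_J$ over $I_J$ for every $J\in\T$. Lemma \ref{lem:tents} yields
\begin{equation}\label{eq:U}
 [U]_q^q\lesssim\sum_{J\in\T}|I_J|\,|c_J|^{q-1}|\delta_J|^q=\sum_{J\in\T}|J|\,|d_J|^q .
\end{equation}

Let $u:=U'$. For dyadic $I$, the means of $u$ over any two subintervals of $3I$ of length at least $|I|/4$ differ by at most $C\beta_\infty(U,3I)$. This applies to the differences $z_J-u_{I_J^*}$ and $u_{I_+}-u_I$. It also applies to $z_Q-u_{I_0}$, where $I_0$ is a dyadic interval of length $|I_Q^*|$ that meets $I_Q$. We now use \eqref{eq:cov} and \eqref{eq:star}, and then \eqref{eq:K2} for the real and imaginary parts of $u$. This gives
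\begin{align*}
 \sum_{J\in\T}|J|\,b_J^q&=\sum_{J\in\T}|I_J|\,|z_J|^q\beta(f,3I_J)^q
 \lesssim\sum_{I_0}\sum_{I\subseteq I_0}|I|\,\beta(f,3I)^q|u_I|^q+[U]_q^q\\
 &\lesssim|I_Q|\,|z_Q|^q+[U]_q^q .
\end{align*}
Since $|I_Q|\,|z_Q|^q=|Q|\,|c_Q|^q$, the claim follows from \eqref{eq:U}.
\end{proof}

We next pass from sums over trees to the norm $\|\cdot\|_{p,q}$.

\begin{proposition}\label{prop:seq}
If $q\le2$ or $q=p$, then
\[
 \|b\|_{p,q}^p\lesssim\sum_{Q\in\D_\theta,\,|Q|=1}|c_Q|^p+\|\alpha\|_{p,q}^p .
\]
\end{proposition}

\begin{proof}
For $q=p$, apply Proposition \ref{prop:tree} to trees exhausting the subintervals of each $Q$ with $|Q|=1$, and sum over $Q$. Suppose now that $q\le2$. For $J\in\D_\theta$, let
\[
 W_J:=\max_{J'\supseteq J}|c_{J'}|^q+\sum_{J'\supseteq J}\alpha_{J'}^q ,
\]
where $J'\in\D_\theta$. These numbers do not decrease when $J$ shrinks. Put $W:=\sup_JW_J\one_J$ and $\T_k:=\{J:2^{k-1}<W_J\le2^k\}$ for $k\in\Z$. Intervals with $W_J=0$ have $b_J=0$ and can be ignored.

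For $J\in\T_k$, the members of $\T_k$ inside $J$ form an increasing union of trees with top $J$. On this family $\sum\alpha_{J'}^q\one_{J'}\le2^k$. Proposition \ref{prop:tree} therefore shows that
\[
 X_J:=\sum_{J'\in\T_k,\,J'\subseteq J}b_{J'}^q\one_{J'}\qquad\text{satisfies}\qquad\fint_JX_J\,dx\le C2^k .
\]
Hence $E_J:=\{x\in J:X_J(x)\le2C2^k\}$ has measure at least $|J|/2$. Considering the largest $J\in\T_k$ with $x\in E_J$, we see that
\[
 \sum_{J\in\T_k}b_J^q\one_{E_J}(x)\le2C2^k\,\one_{\{W>2^{k-1}\}}(x).
\]
Summation over $k$ and Lemma \ref{lem:known}(iii) give
\[
 \|b\|_{p,q}\lesssim\|W^{1/q}\|_{L^p}\le\big\|\sup_J|c_J|\one_J\big\|_{L^p}+\|\alpha\|_{p,q}.
\]
On each $Q$ with $|Q|=1$, the slopes form a dyadic martingale with initial value $c_Q$ and differences $d_Jh_J$. By the Burkholder-Davis-Gundy inequality,
\[
 \big\|\sup_J|c_J|\one_J\big\|_{L^p}^p\lesssim\sum_{|Q|=1}|c_Q|^p+\|d\|_{p,2}^p .
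\]
Since $\|d\|_{p,2}\le\|\alpha\|_{p,q}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Let $g\in\F(\R)$ satisfy \eqref{eq:hyp}. Combine $|f\circ g|\le L|g|$ with \eqref{eq:norm}, \eqref{eq:chain} and Proposition \ref{prop:seq}, and average over $\theta$. By Lemma \ref{lem:grid},
\begin{equation}\label{eq:line}
 \|f\circ g\|_{\F(\R)}^p\lesssim\|g\|_{\F(\R)}^p+\int_0^1\|(e_J)_{J\in\D_\theta}\|_{p,q}^p\,d\theta .
\end{equation}
For $g\in\F(\R^n)$, we apply \eqref{eq:line} on almost every line parallel to an axis and integrate, using Lemma \ref{lem:known}(ii). Only the last term of \eqref{eq:line} requires attention.

(i) Suppose that $|g|\le R$, and take $\lambda=2R$. Then $e_J=0$ for all $J$. We may change $f$ outside $[-20R,20R]$ to make it Lipschitz, since this affects neither $f\circ g$ nor \eqref{eq:hyp}.

(ii) Take $\lambda=1/4$, and consider lines in the direction of a coordinate vector $\omega$. Let $\Delta_mg(x):=g(x+2^{-m}\omega)-g(x)$. The integral of $\sum_{|J|=2^{-m}}|J|\,e_J^n$ over $\theta$ and over all these lines equals
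\[
 2^{mn}\int_{\{|\Delta_mg|>1/4\}}|\Delta_mg|^n\,dx\lesssim2^{mn}\|\Delta_mg\|_{L^{n^2}}^{n^2}.
\]
We use $\|\cdot\|_{n,q}\le\|\cdot\|_{n,1}$ and Minkowski's inequality in $m$. The $n$-th root of the integrated last term of \eqref{eq:line} is then at most a constant times
\[
 \sum_{m\ge0}\big(2^{m/n}\|\Delta_mg\|_{L^{n^2}}\big)^n\lesssim\|g\|^n_{B^{1/n}_{n^2,n}(\R^n)} .
\]
This is finite by Jawerth's embedding $F^1_{n,q}(\R^n)\hookrightarrow B^{1/n}_{n^2,n}(\R^n)$; see \cite{Jaw}.

(iii) Take $\lambda=\infty$. Then $e_J=0$ for all $J$.
\end{proof}

\section{Necessary condition}\label{sec:nec}

We now turn to Theorem \ref{thm:nec}. By Lemma \ref{lem:known}(iv), it remains to prove the bounds on $K_q(f,I_0)$.

\subsection{Two lemmas}

For $t\in\R$ and $a>0$, consider the blow-up
\[
 f_{t,a}(y):=\frac{f(t+ay)-f(t)}a .
\]
It satisfies $\beta(f_{t,a},I)=\beta(f,t+aI)$. Given $M>0$, let $\mathcal V_M$ be the set of all $v$ supported in $[-3,4]$ with $\|v\|_{\F(\R)}\le M$, and put
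\[
 \Phi_M(t,a):=\sup_{v\in\mathcal V_M}\N(f_{t,a}\circ v).
\]
The first lemma turns the acting property into a uniform estimate.

\begin{lemma}\label{lem:blowup}
Let $M>0$. Under the assumptions of parts \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem \ref{thm:nec}, respectively, the following hold:
\begin{enumerate}
\item[(i)] for each $R>0$ there is $a_0>0$ such that $\Phi_M$ is bounded on $[-R,R]\times(0,a_0]$;
\item[(ii)] there is $a_0>0$ such that $\Phi_M$ is bounded on $\R\times(0,a_0]$;
\item[(iii)] $\Phi_M$ is bounded on $\R\times(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty((-3,3)^{n-1})$ with $\eta=1$ on $[0,1]^{n-1}$. For $v\in\mathcal V_M$, let $V(x):=v(x_1)\eta(x')$, where $x=(x_1,x')$ and $\eta$ is omitted if $n=1$. Let $r\le1$ be a power of two, let $x^1,\dots,x^N\in16r\Z^n$ be distinct, and set
\[
 w(x):=a\sum_{j=1}^NV\big((x-x^j)/r\big).
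\]
We claim that
\begin{equation}\label{eq:copies}
 \|w\|_{\F(\R^n)}^p\lesssim_MNa^pr^{n-p}.
\end{equation}
Consider a line parallel to an axis. If $|J|\le r$, then $3J$ meets the support of at most one summand. The contribution of these $J$ to $\N(w)^p$ is thus the sum of the contributions of the individual summands. If $|J|>r$, we use $\beta(w,3J)\le|J|^{-1}\fint_{3J}|w|$. By Minkowski's inequality, these $J$ contribute at most $Cr^{-1}\|w\|_{L^p}$ to $\N(w)$. Now \eqref{eq:copies} follows by rescaling and Lemma \ref{lem:known}(ii).

Suppose that the conclusion of the lemma fails. Then there is a sequence of triples $(t,a,v)$ with $v\in\mathcal V_M$ along which $\N(f_{t,a}\circ v)\to\infty$. In (i) and (ii) we can arrange that $a\to0$, and in (i) also that $t\to t_*$ for some $t_*\in\R$. In (ii) and (iii), put $t_*:=0$.

Fix pairwise disjoint open cubes $B_\nu\subseteq(0,1)^n$, $\nu\ge1$. For each $\nu$ we choose a triple with $\N(f_{t,a}\circ v)\ge4^\nu$, a function $\chi_\nu\in C_c^\infty(B_\nu)$ with $0\le\chi_\nu\le1$ that equals $1$ on a cube $Q_\nu$, and a power of two $r\le1$, such that
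\begin{equation}\label{eq:choice}
 \|(t-t_*)\chi_\nu\|_{\F}\le2^{-\nu},\qquad
 \rho:=2^{-\nu p}a^{-p}r^{p-n}\ge1,\qquad
 \rho\,r^n\le\varepsilon_n|Q_\nu| .
\end{equation}
Here $\varepsilon_n>0$ is a small dimensional constant. This is possible for the following reasons.

In (i), fix $\chi_\nu$ first. For a given triple, let $r$ be the largest power of two that satisfies the third condition. Then $r\asymp a$ and $\rho\asymp a^{-n}$, with constants depending on $\nu$. Any triple far enough along the sequence has the required properties, and we may assume that $|t-t_*|\le1$ and $a\le1$.

In (ii) and (iii), fix the triple first, with $a\le2^{-\nu}$ in (ii). There are admissible functions $\chi_\nu$ of arbitrarily small norm. For $p<n$, take a dilate of a bump function $\psi$. For $p=n\ge2$, take a translate of $k^{-1}\sum_{j=k+1}^{2k}\psi(2^j\,\cdot)$, whose norm is $O(k^{1/n-1})$ by the atomic estimate of \cite{FJ}. Having chosen $\chi_\nu$, take $r$ sufficiently small.

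Let $N:=\lceil\rho\rceil$. By \eqref{eq:choice}, there are distinct points $x^1,\dots,x^N\in16r\Z^n$ with $x^j+r[-8,8]^n\subseteq Q_\nu$, and $Na^pr^{n-p}\asymp2^{-\nu p}$. Let $w_\nu$ be the corresponding function $w$, and write $t_\nu$ for the chosen $t$. With $\chi\in C_c^\infty(\R^n)$ equal to $1$ on $[0,1]^n$, define
\[
 g:=t_*\chi+\sum_{\nu\ge1}\big((t_\nu-t_*)\chi_\nu+w_\nu\big).
\]
By \eqref{eq:copies} and \eqref{eq:choice}, the series converges in $\F(\R^n)$. In (i), the function $g$ is also bounded. Thus $f\circ g\in\F(\R^n)$.

Fix $\nu$ and $j$. At the points of $x^j+r[-8,8]^n$ with $x'\in(x^j)'+r[0,1]^{n-1}$, we have
\[
 (f\circ g)(x)=f(t)+a\,(f_{t,a}\circ v)\big((x_1-x^j_1)/r\big).
\]
The cubes belonging to different $j$ have disjoint interiors, so their contributions to the $p$-th power of the norm add up. By Lemma \ref{lem:known}(ii) and \eqref{eq:norm},
\[
 \|f\circ g\|_{\F(\R^n)}^p\gtrsim Na^pr^{n-p}\,\N(f_{t,a}\circ v)^p\gtrsim2^{\nu p}.
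\]
Since $\nu$ is arbitrary, this is a contradiction.
\end{proof}

The second lemma allows us to consider only short intervals.

\begin{lemma}\label{lem:parent}
If $f$ is $L$-Lipschitz on $3I$, then $K_q(f,I)\lesssim L^q+\max_\pm K_q(f,I_\pm)$.
\end{lemma}

\begin{proof}
For $q\le2$, this is clear from \eqref{eq:K1}. For $q>2$, add the inequalities \eqref{eq:K2} for $I_+$ and $I_-$, and use $|u_{I_\pm}|\le|u_I|+|u_{I_+}-u_I|$ and $\beta(f,3I)\le L$.
\end{proof}

\subsection{Testing on blow-ups}

Fix $v_*\in C_c^\infty((-3,4))$ with $v_*(y)=y$ for $y\in[-1,2]$. We first treat the Carleson condition.

\begin{proposition}\label{prop:nec1}
Let $q\le2$ and $M\ge\|v_*\|_{\F(\R)}$. If $\Phi_M(t,a)\le H$ for all dyadic intervals $[t,t+a)\subseteq I_0$, then $K_q(f,I_0)\lesssim H^q$.
\end{proposition}

\begin{proof}
For dyadic $I=[t,t+a)\subseteq I_0$, let $Y_I:=\sum_{I'\subseteq I}\beta(f,3I')^q\one_{I'}$. Since $f_{t,a}\circ v_*=f_{t,a}$ on $[-1,2]$, we have $\fint_IY_I^{p/q}\le H^p$. Hence $E_I:=\{x\in I:Y_I(x)\le2^{q/p}H^q\}$ has measure at least $|I|/2$. Considering the largest $I$ with $x\in E_I$ gives
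\[
 \sum_{I\subseteq I_0}\beta(f,3I)^q\one_{E_I}(x)\le2^{q/p}H^q .
\]
Integration over $I_0$ proves the claim.
\end{proof}

For $q>2$, the test function has to depend on the martingale in \eqref{eq:K2}.

\begin{proposition}\label{prop:nec2}
Let $p=q>2$. There is $M>0$, depending only on $p$ and $v_*$, with the following property. If $f$ is $L$-Lipschitz and $\Phi_M(t,a)\le H$ for all dyadic intervals $[t,t+a)\subseteq I_0$, then $K_p(f,I_0)\lesssim H^p+L^p$.
\end{proposition}

\begin{proof}
Let $u\in L^1(I_0)$ and write $\partial_I:=u_{I_+}-u_I$. It suffices to estimate the left-hand side of \eqref{eq:K2} over an arbitrary tree with top $I_0$. Call $I$ good if $u_I\ne0$ and $|\partial_I|\le|u_I|/4$. If $I$ is not good, then $|u_I|\le4|\partial_I|$ and $|u_{I_\pm}|\le5|\partial_I|$. As in Proposition \ref{prop:tree}, it is therefore enough to prove \eqref{eq:K2} with all sums restricted to a tree $S$ of good intervals, and with $I_0$ replaced by the top $[t,t+a)$ of $S$.

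After rescaling, the top is $[0,1)$ and $f$ is replaced by $\tilde f:=f_{t,a}$. The numbers $u_I$, $I\in S$, all have the same sign. By homogeneity we may assume that they are positive and that
\[
 u_{[0,1)}^p+\sum_{I\in S}|I|\,|\partial_I|^p=1 .
\]
We have to show that $\sum_{I\in S}|I|\,\beta(\tilde f,3I)^pu_I^p\lesssim H^p+L^p$.

Define $w_{[0,1)}:=1$ and, for $I\in S$,
\[
 \delta_I:=p'\,\partial_I/w_I,\qquad w_{I_\pm}:=(1\mp\delta_I)^{-1/p'}w_I .
\]
We claim that $w_I\ge u_I$. This holds at the top. If it holds for $I\in S$, then $|\delta_I|\le p'/4\le1/2$, and convexity gives
\[
 w_{I_\pm}\ge(1\pm\delta_I/p')\,w_I=w_I\pm\partial_I\ge u_{I_\pm}.
\]

Next, let $T_{[0,1)}:=[0,1)$. For $I\in S$, split $T_I$ into a left part $T_{I_-}$ and a right part $T_{I_+}$ with $|T_{I_\pm}|=\frac12(1\mp\delta_I)|T_I|$. Then $\{T_I:I\in S\}$ is a regular tree, and $|T_I|=|I|\,w_I^{-p'}$. Let
\[
 v:=v_*+\sum_{I\in S}\kappa_I\Lambda_{T_I},\qquad\kappa_I:=-\tfrac12\,\delta_I\,w_I^{p'} .
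\]
By induction on the generation, $v$ maps the endpoints of $T_I$ to those of $I$, and the splitting point of $T_I$ to the midpoint of $I$. In other words, $T_I$ has window $I$ and slope $w_I^{p'}$ with respect to $v$. Moreover, $v$ maps $[0,1]$ onto itself. Since $p'(p-1)=p$,
\[
 \sum_{I\in S}|T_I|\,|\kappa_I|^p=2^{-p}\sum_{I\in S}|I|\,w_I^p\,|\delta_I|^p\lesssim\sum_{I\in S}|I|\,|\partial_I|^p\le1 .
\]
Lemma \ref{lem:tents} gives $[v]_p\lesssim1$. By \eqref{eq:norm}, we have $v\in\mathcal V_M$ for a suitable constant $M$.

Finally, apply \eqref{eq:chain} to $\tilde f$, $v$ and $T_I$, noting that $\xi_{T_I}\lesssim\beta_\infty(v,3T_I)$. Together with \eqref{eq:mono} and \eqref{eq:star}, this yields
\begin{align*}
 \sum_{I\in S}|I|\,u_I^p\,\beta(\tilde f,3I)^p
 &\le\sum_{I\in S}|T_I|\,\big(w_I^{p'}\beta(\tilde f,3I)\big)^p\\
 &\lesssim\sum_{J\text{ dyadic},\ |J|\le2}|J|\,\beta(\tilde f\circ v,3J)^p+L^p[v]_p^p .
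\end{align*}
The terms with $|J|\le1$ sum to $\N(\tilde f\circ v)^p\le H^p$. Those with $|J|=2$ contribute at most $C\|\tilde f\circ v\|_{L^p}^p\lesssim L^p$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Choose $M$ as in Proposition \ref{prop:nec1} or \ref{prop:nec2}, and apply that proposition together with Lemma \ref{lem:blowup}. In (iii), this bounds $K_q(f,I_0)$ for all $I_0$. In (ii), it does so for $|I_0|\le a_0$. In (i), it does so for $I_0\subseteq[-R,R]$ with $|I_0|\le a_0$. Only the values of $f$ on a bounded interval enter in this case, so local Lipschitz continuity suffices. In (i) and (ii), a bounded number of applications of Lemma \ref{lem:parent} covers the remaining intervals.
\end{proof}

\section{Application: The sharp logarithmic modulus of smoothness}\label{sec:app}

We now derive explicit criteria for $B^1_{p,p}$ with $2<p<\infty$. Fix a dyadic interval $I_0$ and $m\ge0$, and consider the numbers $\beta(f,3I)$ for the $2^m$ dyadic intervals $I\subseteq I_0$ of length $2^{-m}|I_0|$. Let $\beta_m^*$ be their maximum, and let $\overline\beta{}_m^{\,p}$ be the average of their $p$-th powers.

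\begin{lemma}\label{lem:hardy}
For $2<p<\infty$,
\[
 \sup_{N\ge0}\,(N+1)^{\frac p2-1}\sum_{m\ge N}\overline\beta{}_m^{\,p}\ \le\ K_p(f,I_0)\ \lesssim\ \sup_{N\ge0}\,(N+1)^{\frac p2-1}\sum_{m\ge N}(\beta_m^*)^p .
\]
\end{lemma}

\begin{proof}
We may assume that $I_0=[0,1)$. For the lower bound, take
\[
 u=\sigma_0+\sum_{k=0}^{N-1}\sigma_{k+1}\sum_{|I|=2^{-k}}h_I
\]
with independent random signs $\sigma_k$. The right-hand side of \eqref{eq:K2} is then $K(N+1)$. If $|I|\le2^{-N}$, the expectation of $|u_I|^p$ is at least $(N+1)^{p/2}$. This gives the first inequality.

For the upper bound, let $u_m:=\sum_{|I|=2^{-m}}u_I\one_I$. Put $x_0:=|u_{I_0}|^2$ and $x_k:=\|u_k-u_{k-1}\|_{L^p}^2$ for $k\ge1$. The inequalities of Burkholder and Minkowski give $\|u_m\|_{L^p}^2\lesssim\sum_{k\le m}x_k$. The left-hand side of \eqref{eq:K2} is thus at most $C\sum_m(\beta_m^*)^p(\sum_{k\le m}x_k)^{p/2}$, and the bracket on the right-hand side equals $\sum_kx_k^{p/2}$. The claim is now the discrete form of the weighted Hardy inequality \cite{Mu} with exponent $p/2>1$.
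\end{proof}

In the following theorem, the threshold does not depend on $p$. It differs from the threshold $\gamma=1$ found for $p=\infty$ in \cite{BL}.

\begin{theorem}\label{thm:log}
Let $2<p<\infty$ and $\gamma>0$. The following are equivalent:
\begin{enumerate}
\item[(i)] Every Lipschitz function $f$ with $f(0)=0$ and
\begin{equation}\label{eq:log}
 \sup_{t\in\R}|f(t+h)-2f(t)+f(t-h)|\lesssim h\,(\log(1/h))^{-\gamma},\qquad0<h\le\tfrac12,
\end{equation}
acts on $B^1_{p,p}(\R^n)\cap L^\infty(\R^n)$.
\item[(ii)] $\gamma\ge1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i): Let $|I_0|\le1/8$. Whitney's inequality and \eqref{eq:log} give $\beta_m^*\lesssim(m+1)^{-1/2}$. By Lemmas \ref{lem:hardy} and \ref{lem:parent}, condition (A) holds, and Theorem \ref{thm:suff} applies.

(i) $\Rightarrow$ (ii): Let $\gamma<1/2$. For each $j\ge1$, set $\varepsilon_k:=k^{-\gamma}$ for the first $\lfloor j^{-2}2^{2\gamma j}\rfloor$ integers $k\in[2^j,2^{j+1})$. Set $\varepsilon_k:=0$ for all other $k\geq 1$. Then $\sum_k\varepsilon_k^2<\infty$, so the classical Riesz products
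\[
 \Pi_k(t):=\prod_{l=1}^k\big(1+i\varepsilon_l\cos(2\pi4^lt)\big)
\]
are uniformly bounded. The difference $\Pi_k-\Pi_{k-1}$ has supremum norm $O(\varepsilon_k)$, and the moduli of its frequencies lie between $\frac23\cdot4^k$ and $\frac43\cdot4^k$. Let $f_k$ be the periodic primitive of its imaginary part with mean zero. The inequalities of Bohr and Bernstein give $\|f_k\|_\infty\lesssim4^{-k}\varepsilon_k$ and $\|f_k''\|_\infty\lesssim4^k\varepsilon_k$.

Define $f:=\sum_k(f_k-f_k(0))$. The partial sums have derivatives $\operatorname{Im}\Pi_k$, so $f$ is Lipschitz. Its second differences are bounded by $C\sum_kk^{-\gamma}\min\{4^kh^2,4^{-k}\}$, which gives \eqref{eq:log}.

On the other hand, $|\widehat f(4^k)|=\varepsilon_k/(4\pi4^k)$. Taking the second difference with step $h=4^{-k}/2$ multiplies this coefficient by $-4$. Moreover, the integral of the modulus of this second difference over a dyadic interval $I$ of length $4^{-k}$ is at most $C|I|^2\beta(f,3I)$. For $I_0=[0,1)$, it follows that $\overline\beta_{2k}\gtrsim\varepsilon_k$. Lemma \ref{lem:hardy} with $N=2^{j+1}$ now gives, for all large $j$,
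\[
 K_p(f,I_0)\gtrsim j^{-2}\,2^{j(p-2)(1/2-\gamma)} .
\]
Thus $K_p(f,I_0)=\infty$, and $f$ does not act by Theorem \ref{thm:nec}.
\end{proof}

\begin{remark}
For $f=\sin$ and $|I_0|=2^N$, we have $\overline\beta_N\gtrsim1$. Hence $K_p(f,I_0)\gtrsim N^{p/2-1}$, and (C) fails. So the sine function does not act on $B^1_{p,p}(\R^n)$ for $2<p<n$, although it acts on $W^1_p(\R^n)$.
\end{remark}

\appendix

\section{Postponed proofs}

\begin{proof}[Proof of Lemma \ref{lem:grid}]
The first term contributes at most $2^p\|g\|_{L^p}^p$. For the other two, let $r:=\max\{p,q\}$, and fix $x\in\R$ and $m\ge0$. Let $J\in\D_\theta$ be the interval of length $2^{-m}$ that contains $x$, and put $X_m(\theta):=|d_J|+\xi_J$. The interval $B_m:=[x-2^{1-m},x+2^{1-m}]$ contains $3J$. Let $\ell$ be a best affine approximation of $g$ in $L^r(B_m)$. It does not depend on $\theta$, and subtracting it from $g$ changes neither $d_J$ nor $\xi_J$. Therefore
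\[
 X_m(\theta)\lesssim2^m\Big(\fint_{B_m}|g-\ell|+\sum_z|g(z)-\ell(z)|\Big),
\]
where $z$ runs through the endpoints and the midpoint of $J$. When $\theta$ is uniformly distributed in $[0,1]$, each $z$ is uniformly distributed in a subinterval of $B_m$ of length $2^{-m}$. Hence $\|X_m\|_{L^r(d\theta)}\lesssim\beta_r(g,B_m)$. Since $r\ge p$ and $r\ge q$, the inequalities of H\"older and Minkowski give
\[
 \Big\|\Big(\sum_mX_m^q\Big)^{1/q}\Big\|_{L^p(d\theta)}
 \le\Big(\sum_m\|X_m\|_{L^r(d\theta)}^q\Big)^{1/q}
 \lesssim\Big(\sum_m\beta_r(g,B_m)^q\Big)^{1/q}.
\]
Take the $L^p$-norm in $x$ and apply Lemma \ref{lem:known}(i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tents}]
For $k\in\Z$, let $\T_k:=\{T\in\T:2^{-k-1}<|T|\le2^{-k}\}$. Each point lies in the interior of at most three members of $\T_k$. Set
\[
 U_k:=\sum_{T\in\T_k}\kappa_T\Lambda_T,\qquad
 \tau_k^q:=\sum_{T\in\T_k}|T|\,|\kappa_T|^q,\qquad
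 \sigma_{m,k}^q:=\sum_{|I|=2^{-m}}|I|\,\beta_\infty(U_k,3I)^q .
\]

Suppose that $m\ge k$. The function $\Lambda_T$ is $4$-Lipschitz, and it is affine on $3I$ unless $3I$ contains one of its three break points. For each $I$ this happens for a bounded number of $T\in\T_k$, and for each $T$ it happens for a bounded number of $I$. Thus $\sigma_{m,k}^q\lesssim2^{k-m}\tau_k^q$.

Suppose that $m<k$. Then
\[
 \beta_\infty(U_k,3I)\le|I|^{-1}\sup_{3I}|U_k|\lesssim2^{m-k}\max\{|\kappa_T|:T\in\T_k,\ T\cap3I\ne\varnothing\},
\]
and so $\sigma_{m,k}^q\lesssim2^{(m-k)(q-1)}\tau_k^q$.

Since $q>1$, there is $\varepsilon>0$ with $\sigma_{m,k}\lesssim2^{-\varepsilon|m-k|}\tau_k$ for all $m$ and $k$. By the inequalities of Minkowski and Young,
\[
 \Big[\sum_kU_k\Big]_q^q\le\sum_m\Big(\sum_k\sigma_{m,k}\Big)^q\lesssim\sum_k\tau_k^q .\qedhere
\]
\end{proof}

\end{document}
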